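\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\phase}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Spanning trees in sparse expanders below the logarithmic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT(n,\De)$ denote the family of trees with $n$ vertices and maximum degree at most $\De$. Alon, Krivelevich and Sudakov asked in 2007 whether an $(n,d,\la)$-graph contains all of these trees as soon as $d/\la$ exceeds a constant depending on $\De$. Han and Yang showed that $d/\la\ge 2\De^{5\sqrt{\log n}}$ suffices, and for fixed $\De$ this was lowered to $d/\la\ge C\log^3n$ by Hyde, Morrison, M\"uyesser and Pavez-Sign\'e. We prove that there is an absolute constant $K$ such that, for large $n$ and all $\De\ge2$, every $(n,d,\la)$-graph with
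\[
\la\le \frac{d}{(\De\log\log n)^{K}}
\]
is $\cT(n,\De)$-universal. For fixed $\De$ this is an exponential improvement, and for $\De\ge\log\log n$ it is best possible apart from the value of $K$. The question of whether a constant ratio suffices remains open.
\end{abstract}
\maketitle

\section{Introduction}
Write $\cT(n,\De)$ for the family of $n$-vertex trees whose degrees are at most $\De$. A graph is \emph{$\cT(n,\De)$-universal} if each of these trees is a subgraph of it. For binomial random graphs this property is well understood. Confirming a conjecture of Kahn, Montgomery~\cite{Mon19} proved that $G(n,C\log n/n)$ is a.a.s.\ $\cT(n,\De)$-universal for some $C=C(\De)$. Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} recently showed that $C$ need not depend on the fixed number $\De$. Much less is known when randomness is replaced by a deterministic condition.

\subsection{Universality in sparse expanders}
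An \emph{$(n,d,\la)$-graph} is a $d$-regular graph on $n$ vertices, $d\ge1$, in which all adjacency eigenvalues but the first have absolute value at most $\la$. Alon, Krivelevich and Sudakov~\cite{AKS} proved that a constant ratio $d/\la$ forces all almost spanning trees of bounded degree (see also~\cite{BCPS}), and raised the following problem.

\begin{question}[\cite{AKS}]\label{q}
Given $\De$, is there a constant $C$ such that all $(n,d,\la)$-graphs with $d/\la\ge C$ are $\cT(n,\De)$-universal?
\end{question}

A constant ratio is known to suffice for trees with linearly many leaves, by Pavez-Sign\'e~\cite{PS}, and for paths, by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}. For general trees, the results of Johannsen, Krivelevich and Samotij~\cite{JKS} need a ratio polynomial in $n$. Two improvements followed.

\begin{theorem}[Han and Yang~\cite{HY}]\label{thm:HY}
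For large $n$ and any $\De$, the condition $d/\la\ge 2\De^{5\sqrt{\log n}}$ makes an $(n,d,\la)$-graph $\cT(n,\De)$-universal.
\end{theorem}

\begin{theorem}[Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP}]\label{thm:HMMP}
For each $\De$ there is $C$ such that the condition $d/\la\ge C\log^3n$ makes an $(n,d,\la)$-graph $\cT(n,\De)$-universal.
\end{theorem}

To our knowledge Theorem~\ref{thm:HMMP} is the best bound so far. Its proof joins prescribed pairs of vertices by bare paths of the tree, and such paths must have roughly logarithmic length. Its authors suggest that $\log^{1+o(1)}n$ may be the limit of this approach. Our main result goes well below that limit.

\begin{theorem}\label{main}
There are absolute constants $K$ and $n_0$ such that, for all $n\ge n_0$ and $\De\ge2$, every $(n,d,\la)$-graph with
\[
\la\le\frac{d}{(\De\log\log n)^K}
\]
is $\cT(n,\De)$-universal.
\end{theorem}

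The proof gives $K=1301$, which we have not tried to optimize.

\subsection{Further implications}
If $\De\ge\log\log n$, then $d/\la\ge\De^{2K}$ suffices. Some power of $\De$ is necessary, since a regular graph of degree less than $\De$ can have $d/\la$ of order $\sqrt\De$. For fixed $\De$ we obtain the following.

\begin{corollary}
For fixed $\De$ and large $n$, every $(n,d,2\sqrt{d-1})$-graph with $d\ge(\log\log n)^{3K}$ is $\cT(n,\De)$-universal.
\end{corollary}

For infinitely many $n$, the Ramanujan graphs of~\cite{LPS} therefore give explicit $\cT(n,\De)$-universal graphs on $n$ vertices with degree $(\log\log n)^{O(1)}$ and girth $\Omega(\log n/\log\log\log n)$. Theorem~\ref{thm:HMMP} requires degree of order $\log^6n$.

\subsection{Technical contribution}
The main new tool is Lemma~\ref{host}. It places a large family of short paths into the tree \emph{whatever the pairing of their ends}, using a small set of vertices fixed in advance. We combine it with an absorber made of short paths (Lemma~\ref{trackabs}).

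Several other ingredients are borrowed. We use the extendability method of Friedman and Pippenger~\cite{FP}, Haxell~\cite{Hax}, and Glebov, Johannsen and Krivelevich, in the form given by Montgomery~\cite{Mon19}; see also~\cite{DKN}. Lemmas~\ref{cover} and~\ref{finalabs} are versions of Montgomery's covering lemma and absorbers~\cite{Mon14,Mon19}. Trees with many leaves are treated as in~\cite{Mon19,PS}. Covering leftover vertices by consecutive matchings, and routing through an embedded network, both follow~\cite{HMMP}. Repeatedly shrinking the leftover is the idea of iterative absorption~\cite{BGKLMO}.

We have not been able to answer Question~\ref{q}. The factor $\log\log n$ enters because each leaf is charged up to $O(\log\log n)$ times in Lemma~\ref{decomp}, and because our networks live on sets of density about $e^{-(\log\log n)^3}$. We also use edge counts, so our proof does not cover the combinatorial expanders of~\cite{JKS}, to which the method of~\cite{HY} does apply.

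\subsection{Basic notation}
Logarithms are natural unless a base is shown, implied constants are absolute, and $n$ is always large. We write $\Gamma(U)$ for the set of all neighbours of vertices in $U$. A graph is \emph{$m$-joined} if any two disjoint sets of $m$ vertices have an edge between them. A path in a tree is \emph{bare} if its inner vertices have degree two. Rooted trees are drawn with the root on top, and a vertex counts among its own descendants.

\section{Outline of the proof}
Let $h$ be about $\De\log\log n$ and let $t=h^{130}$. Trees with at least $n/t^4$ leaves can be finished by a matching. Any other tree $T$ consists mostly of bare paths of length about $t$. These are far too short to join prescribed vertices.

Using $t$ consecutive perfect matchings, the leftover of an almost spanning embedding can be covered by paths of length $t$, which we call \emph{tracks}. We can prescribe the two sets of ends of the tracks, but not their pairing, and we let $T$ follow whichever pairing occurs. The portion of $T$ around the tracks must then be embedded after all free space has been spent. For this purpose we prepare a \emph{host}, which has $h^{14}$ vertices per track and is thus much smaller than the tracks themselves. The unused vertices of the host are absorbed by half as many new tracks, which get their own host, and so on. Eventually so little is left that absorbers of polylogarithmic size per vertex can finish the embedding.

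The difficulty lies in the places where $T$ branches, which we call \emph{knots}. The host contains ready-made copies of the knots, and the embedding has to be steered to a copy of the right shape. A knot with $w$ leaves has $e^{O(w\log\log n)}$ possible shapes. Each track that we pass doubles the number of positions we can reach, so about $h^5w$ tracks suffice for the steering. However, this stretch of $T$ contains further knots, which need steering of their own. We arrange the stretches into a nested family of \emph{zones} and show, by induction on $w$, that passing a whole zone also doubles the number of reachable positions. This works for all but a tiny fraction of the tree. The exceptions are so few that we can afford to embed them in universal trees.

\section{Preliminaries}
Throughout the paper we set
\[
\ell=\lceil\log\log n\rceil,\quad h=\De\ell,\quad t=h^{130},\quad D=h^{11},\quad k_0=\lceil\log^3n\rceil,
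\]
\[
g=h^4,\quad \rho=100\lceil ne^{-\ell^3}\rceil,\quad m=\lceil2\la n/d\rceil,
\]
and $G$ is an $(n,d,\la)$-graph with $d/\la\ge t^{10}$. As $\la\ge1$, we have $d\ge t^{10}$ and $m\le3\la n/d\le3n/t^{10}$. The Expander Mixing Lemma states that $|e(X,Y)-\frac dn|X||Y||\le\la\sqrt{|X||Y|}$ for all sets $X,Y$. Hence $G$ is $m$-joined, and
\begin{equation}\label{mix}
\frac{d}{2n}|X||Y|\le e(X,Y)\le\frac{3d}{2n}|X||Y|\qquad\text{if }|X|,|Y|\ge m.
\end{equation}

\subsection{Reserving sets}
\begin{lemma}\label{reserve}
If $p\ge t^{-9}$ and $k\le1/p$, there are disjoint sets $W_1,\dots,W_k$ of size at most $2pn$ such that
\begin{enumerate}
\item $|\Gamma(U)\cap W_i|\ge D|U|$ for every $i$ and every $U\subseteq V(G)$ with $|U|\le2m$;
\item any two disjoint sets $X\supseteq W_i$ and $Y\supseteq W_j$ of equal size have a perfect matching between them.
\end{enumerate}
\end{lemma}
\begin{proof}
Independently place each vertex in at most one set, choosing each $W_i$ with probability $p$. The event that a given vertex has fewer than $pd/2$ or more than $2pd$ neighbours in some $W_i$ has probability at most $2ke^{-pd/8}$, and is independent of all but $d^2$ other such events. Since $pd\ge d^{1/10}$, the Local Lemma avoids them all. Regularity gives $|W_i|\le2pn$.

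If (1) failed for $U$, mixing would give $pd/2\le 2mDd/n+\la\sqrt D\le7\la D$, which is false. If $U\subseteq X$ violated Hall's condition in (2), so would $U'=Y\setminus\Gamma(U)$. There is no edge between $U$ and $U'$, so one of them has fewer than $m$ vertices, contrary to (1).
\end{proof}

\subsection{Extendability}
\begin{definition}
A subgraph $S$ of a graph $G'$ is \emph{$(D,m)$-extendable} if it has maximum degree at most $D$ and every $U\subseteq V(G')$ with $|U|\le2m$ satisfies
\[
|\Gamma_{G'}(U)\setminus V(S)|\ge(D-1)|U|-\sum_{u\in U\cap V(S)}(d_S(u)-1).
\]
\end{definition}

It is immediate that extendability survives deleting a leaf of $S$, and adding an edge of $G'$ between vertices of $S$ of degree less than $D$. In Lemma~\ref{reserve}, if $W_i\subseteq V(G')$, then any edgeless subgraph of $G'$ that avoids $W_i$ is extendable.

\begin{lemma}[{\cite[Corollaries 3.7 and 3.12]{Mon19}}]\label{ext}
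Let $G'$ be $m$-joined and let $S$ be $(D,m)$-extendable in $G'$ with maximum degree at most $D/2$. Each of the following can be added to $S$, using new vertices and preserving extendability.
\begin{enumerate}
\item A copy of any rooted tree $T$ of maximum degree at most $D/2$, with its root at a given vertex of $S$, provided that $|S|+|T|\le|G'|-(2D+3)m$.
\item A path of any length $k\ge2\lceil\log(2m)/\log(D-1)\rceil+1$ between two given vertices of $S$, provided that $|S|+k\le|G'|-10Dm$.
\end{enumerate}
\end{lemma}

In particular any length $k\ge\log n$ is allowed in (2).

From now on $S$ is an extendable subgraph of an induced subgraph $G'$ of $G$. We say that we \emph{can add} a structure if $S$ can be enlarged to an extendable subgraph containing it. All vertices of the structure are new unless stated otherwise. To add a forest of new vertices, we join its components into a tree and hang this from a leaf of the previous such forest.

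The lemmas below carry two standing assumptions. The first is that $S$ has maximum degree at most $h^6$. This always holds, because each vertex takes part in a bounded number of constructions and each raises its degree by at most $h^5$. Temporary trees will have degrees at most $h^{10}+2$. The second is that at least $n/500$ vertices of $G'$ stay outside $S$, not counting temporary trees. In the next lemma $n/t^5$ such vertices suffice. Its proof is in Appendix~\ref{app}.

\begin{lemma}[Covering]\label{cover}
Let $T'$ be a rooted tree of maximum degree at most $\De$, let $v\in V(S)$ and $X\subseteq V(S)\setminus\{v\}$, and let $Q\subseteq V(T')$ with $|Q|\ge h^{20}\sqrt{n|X|}$. We can add a copy of $T'$ with its root at $v$ in which every vertex of $X$ is the image of a vertex of $Q$.
\end{lemma}

\begin{lemma}[Linking]\label{benes}
Let $I,O\subseteq V(S)$ be disjoint sets of size at most $q$, and let $k\ge k_0$. We can add at most $4qk$ vertices through which any disjoint pairs in $I\times O$ can be joined by disjoint paths of length $k$.
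\end{lemma}
\begin{proof}
Take $q\le2^j<2q$. The Bene\v{s} network has $2j+1$ levels of $2^j$ vertices and maximum degree four. It realizes every bijection from its first level to its last by vertex-disjoint paths of length $2j$ (see~\cite[Section 3.2]{Lei}). By Lemma~\ref{ext}, add it with each edge replaced by a path of length $\lceil\log n\rceil$. Join $I$ to the first level and $O$ to the last by paths that bring the total length to $k$.
\end{proof}

\subsection{Absorbers}
If $E$ and $F$ are disjoint sets of size $N$, a \emph{system of tracks} from $E$ to $F$ consists of $N$ disjoint $E$--$F$ paths of length $t$. The next two lemmas are proved in Section~\ref{sec:net}.

\begin{lemma}[Absorbing by tracks]\label{trackabs}
Let $R\subseteq V(S)$ with $\rho h^{60}\le|R|\le n/h^{50}$, let $0\le r\le|R|$, and let $N\ge|R|/h^{20}$. We can add a set $Z$ of $(t+1)N-r$ vertices, containing disjoint $N$-sets $E$ and $F$, such that for every $r$-subset $R'\subseteq R$ some system of tracks from $E$ to $F$ has vertex set $Z\cup R'$.
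\end{lemma}

\begin{lemma}[Absorbing by a subtree]\label{finalabs}
Let $T'$ be a rooted tree with at least $n/9$ vertices and maximum degree at most $\De$. Let $v\in V(S)$, let $R\subseteq V(S)\setminus\{v\}$ with $|R|\le n/(h\log n)^{60}$, and let $0\le r\le|R|$. We can add a set $Z$ of $|T'|-1-r$ vertices such that, for every $r$-subset $R'\subseteq R$, some copy of $T'$ rooted at $v$ has vertex set $Z\cup R'\cup\{v\}$.
\end{lemma}

\subsection{Trees with few leaves}\label{sec:trees}
We need the following observation of Krivelevich.
\begin{lemma}[\cite{Kri}]\label{kri}
For $x,k>2$, a tree on $x$ vertices has at least $x/4k$ leaves or at least $x/4k$ disjoint bare paths of length $k$.
\end{lemma}

For the rest of this subsection assume that $\De\le\log n$, and put
\[
a=2g(g+1),\qquad L_0=t^4k_0,\qquad L=2hL_0^2,\qquad \tau=\rho L^{10}.
\]
Then $\log L=O(\ell)$. There is a rooted tree $\mathcal U$ of size $e^{O(\ell^2)}$ and maximum degree at most $\De+2$ that contains, root to root, every rooted tree with at most $L$ vertices and maximum degree at most $\De$. Indeed, let $\mathcal U(0)$ be empty, let $\mathcal U(x)$ be a downward path on $x$ vertices with $\De$ copies of $\mathcal U(\lfloor x/2\rfloor)$ hanging from each vertex, and take $\mathcal U=\mathcal U(L)$.

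Let $T'$ be a rooted tree with $n/9\le|T'|\le n$, maximum degree at most $\De$, and at most $2n/t^4$ leaves.

\phase{Parts.} A vertex is \emph{big} if it has more than $L_0$ descendants, and \emph{small} otherwise. The big vertices form a subtree with at most $n/L_0$ leaves. Split its edges into at most $4n/L_0$ downward paths of length at most $L_0$ whose inner vertices have only one big child. These paths are the \emph{trunks}, and their ends are \emph{junctions}. Let each small non-leaf vertex select a child with the most descendants. The selected edges partition the small vertices into paths, called \emph{branches}.

A \emph{part} is either a trunk together with the small subtrees hanging from its inner vertices, or a single small subtree hanging from a junction. Each part has at most $L$ vertices, and two parts can share only a junction.

\phase{Gaps and blocks.} Let $P$ be a trunk or a branch. Starting from its top, mark off subpaths of lengths $t+2g^2$ and $a$ alternately. The subpaths of length $a$ that avoid the ends of $P$ are its \emph{gaps}. Initially a gap is \emph{open} if each of its vertices has exactly one child, and \emph{closed} otherwise. Deleting the inner vertices of the open gaps cuts $P$ into \emph{blocks}.

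The \emph{weight} of a block is the number of leaves in the subtrees of the part that hang from it off $P$. We add $k_0$ to the weight of the last block of a trunk, and $1$ to that of the last block of a branch. A block other than the first is a \emph{knot} if it has positive weight, and a \emph{slot} otherwise. We shall close further gaps, but only in such a way that every slot remains a bare path of length $t+2g^2$ between two consecutive gaps.

The vertices of knots and of first blocks are \emph{solid}. A part is \emph{good} if at most a $1/t$ fraction of its vertices are solid.

\begin{lemma}\label{decomp}
We can close some gaps, and then give each knot a set of consecutive blocks containing it, called its \emph{zone}, so that the following hold.
\begin{enumerate}
\item The parts that are not good have at most $n/t$ vertices in total. A good part with $x$ vertices has at least $x/2t$ slots.
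\item Any two zones are nested or disjoint, and no zone contains a first block. If a knot has weight $w$, the other knots in its zone are not last blocks and have total weight less than $w/5$.
\item On each side of a knot of weight $w$, its zone contains at least $h^5w/20$ slots that lie in no smaller zone. For a last block this refers only to the side above it.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{distance} between two blocks of $P$ is the number of open gaps between them. Suppose that a knot has weight $w$, and that on one side the blocks within distance $h^5w$ of it either include the first or last block or have total weight at least $w/10$. Merge the knot with these blocks by closing the at most $h^5w$ gaps in between, and charge $h^5$ to each unit of its weight. Repeat for as long as possible.

Whenever a unit of weight is charged, it joins the first block, or joins the last block, or sees the weight of its block grow by a factor of at least $1.1$. So it is charged $O(\ell)$ times. If $P$ has total weight $W(P)$, then it had at most $W(P)$ closed gaps initially, and it ends with $O(th^5\ell\,W(P))$ solid vertices. Each leaf contributes to $W(P)$ for $O(\log L)$ paths $P$, so
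\[
\sum_PW(P)=O(\ell n/t^4+k_0n/L_0)=O(\ell n/t^4).
\]
Thus the parts contain at most $n/t^2$ solid vertices in total, which gives the first half of (1). In a good part with $x$ vertices and $s$ slots, each open gap is followed by a slot or a knot. Hence $x\le s(t+2g^2+a)+ax/t$, which gives the second half.

We define the zones in order of increasing weight. The zone of a knot of weight $w$ will extend on each side to a slot that lies in no earlier zone and is at distance between $h^5w/4$ and $h^5w/2$.

To see that this is possible, consider an earlier zone that comes within distance $h^5w/2$ of our knot. Its knot, of weight $w'\le w$, is within distance $h^5w$ of ours. That zone does not contain our knot, as otherwise the merging would not have stopped. So on each side the relevant earlier knots have total weight less than $w/10$. Their zones have at most $2h^5w'$ blocks each, and cover fewer than $h^5w/5$ blocks in all. Every knot within distance $h^5w$ is lighter than ours and so is covered by its own zone. The uncovered blocks are therefore slots. One of them lies at a suitable distance, and (2) and (3) follow.
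\end{proof}

A vertex of a part is \emph{fixed} if it is joined to a junction by a path containing no inner vertex of an open gap, and \emph{loose} otherwise. Good parts with $N$ slots in total have at most $2tN$ vertices, and hence at most $2N$ gaps and at most $2N$ solid vertices. The number of their loose vertices is therefore
\begin{equation}\label{M}
(t+1)N+M\qquad\text{for some }0\le M\le Nh^9.
\end{equation}
Our key lemma is proved in Section~\ref{sec:host}.

\begin{lemma}[Host]\label{host}
Let $\cP$ be a family of good parts with $N$ slots in total, where $ne^{-\ell^3/2}\le N\le n/t$. Suppose that their fixed vertices have been embedded in $S$, and let $E,F\subseteq V(S)$ be disjoint $N$-sets avoiding the image. We can add a set $Y$ of $Nh^{14}$ vertices and two further sets $O^-,O^+$ of at most $\tau$ vertices each, with the following property.

Take any system of tracks from $E$ to $F$ that avoids $Y\cup O^-\cup O^+$ and the image of the fixed vertices. Then the embedding extends to the loose vertices of $\cP$, using only $Y$ and the tracks. Each track is either covered entirely or left untouched. The untouched tracks extend, through uncovered vertices of $Y$, to disjoint $O^-$--$O^+$ paths of length $t+4g^2$.
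\end{lemma}

We call these last paths \emph{spare}.

\section{Proof of Theorem~\ref{main}}
For large $n$ we have $(\De\log\log n)^{1301}\ge t^{10}$, so $G$ is as in the previous section. Fix $T\in\cT(n,\De)$.

\subsection{$T$ has many leaves}
Suppose that $T$ has at least $n/t^4$ leaves. Choose at least $n/(t^4h)$ of them with distinct neighbours, let $Q$ be the set of these neighbours, and let $T'$ be $T$ without the chosen leaves. Take $W_1,W_2,W_3$ from Lemma~\ref{reserve} with $p=t^{-9}$, and a vertex $v$ outside these sets. Let $G'=G-W_2$, and let $S$ be the edgeless graph on $W_1\cup\{v\}$, which is extendable thanks to $W_3$.

We have $|Q|\ge h^{20}\sqrt{n|W_1|}$ and $|G'|-|T'|-|W_1|\ge n/t^5$. By Lemma~\ref{cover} there is a copy of $T'$ in $G'$ in which the image of $Q$ contains $W_1$. The uncovered vertices of $G$ include $W_2$, so Lemma~\ref{reserve}(2) matches them to the image of $Q$. This completes a copy of $T$.

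\subsection{$T$ has few leaves}
Now suppose that $T$ has fewer than $n/t^4$ leaves. Any tree is the union of two subtrees that share one vertex and each contain at least a third of the vertices. Applying this twice, write $T=T_1\cup T_2\cup T_3$ with each $|T_i|\ge n/9$. Here $T_2$ meets $T_1$ only in its root, and $T_3$ meets $T_1\cup T_2$ only in its root. Root $T_1$ arbitrarily. Both cases below begin in the same way, for some $N$ with $n/200t\le N\le n/100t$.

\phase{Phase 0. Reserve room for $N$ tracks.} Take $W_0,\dots,W_{t+1}$ from Lemma~\ref{reserve} with $p=N/4n$. Enlarge $W_0$ and $W_t$ to disjoint $N$-sets $E_1$ and $F_1$ that avoid the other $W_i$. Let $G'=G-(W_1\cup\dots\cup W_{t-1})$, and start with the edgeless graph $S$ on $E_1\cup F_1$, which is extendable thanks to $W_{t+1}$. We shall enlarge $S$ until
\begin{equation}\label{size}
|S|=n-(t-1)N.
\end{equation}
At least $(t-1)N/2\ge n/500$ vertices of $G'$ then stay outside $S$, as required. Once \eqref{size} holds, partition $V(G)\setminus V(S)$ into $N$-sets $V_i\supseteq W_i$, $1\le i<t$. Perfect matchings between consecutive sets of $E_1,V_1,\dots,V_{t-1},F_1$ give the following.
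\begin{enumerate}[label=(\textbf{A})]
\item\label{A} There is a system of tracks from $E_1$ to $F_1$ whose inner vertices are exactly those outside $S$.
\end{enumerate}

\subsubsection{Large degrees: $\De>\log n$}
Take $N=\lceil n/200t\rceil$. By Lemma~\ref{kri}, $T_1$ contains $N$ disjoint bare paths of length $t+2k_0$ that avoid the roots of $T_2$ and $T_3$. Add to $S$ a copy of $T_1\cup T_2$ with the inner vertices of these paths deleted. Join one end of each deleted path to its own vertex of $E_1$ by a path of length $k_0$. Apply Lemma~\ref{benes}, with $k=k_0$, to $F_1$ and the set of the other ends, and let $R$ be the set of vertices it adds.

Since $h\ge\log n$, we have $|R|\le4Nk_0\le n/(h\log n)^{60}$. Apply Lemma~\ref{finalabs} to $T_3$ with $r=|R|-N(k_0-1)$. Now \eqref{size} holds. Take the tracks given by \ref{A}, and complete the deleted paths through $R$. The remaining $r$ vertices of $R$ are absorbed by $T_3$.

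\subsubsection{Small degrees: $\De\le\log n$}
Apply Lemma~\ref{decomp} to $T_1$ and to $T_2$. From now on we consider only good parts that contain neither the root of $T_2$ nor that of $T_3$. In each of $T_1$ and $T_2$ these cover at least $n/10$ vertices.

Let $z$ be the largest integer with $n/(100t2^z)\ge ne^{-\ell^3/2}$. Choose disjoint families $\cP_1,\dots,\cP_z$ of parts of $T_1$ such that the number $N_i$ of slots in $\cP_i$ satisfies
\[
\frac{n}{100t2^i}\le N_i\le\frac{n}{100t2^i}+L.
\]
Define $M_i$ for $\cP_i$ by \eqref{M}, and carry out Phase~0 with $N=N_1$.

\phase{Phase 1. Build the hosts.} Add a copy of $T_1$ with the loose vertices of $\cP_1,\dots,\cP_z$ deleted. For $i=1,\dots,z$ in turn, do the following.
\begin{itemize}
\item Apply Lemma~\ref{host} to $\cP_i,E_i,F_i$, obtaining $Y_i,O_i^-,O_i^+$. Put $r_i=|Y_i|-M_i\ge0$.
\item If $i<z$, add a set $B_i$ of $2t\tau$ vertices. Apply Lemma~\ref{trackabs} with $R=Y_i\cup B_i$, $r=r_i$ and $N=N_{i+1}$, obtaining $E_{i+1}$ and $F_{i+1}$. This is allowed because $|Y_i\cup B_i|\le N_ih^{15}\le N_{i+1}h^{20}$.
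\end{itemize}
Let $O^-$ and $O^+$ be the unions of the sets $O_i^-$ and $O_i^+$.

\phase{Phase 2. Prepare $T_2$ for the spare paths.} There are at least $n/10L$ parts of $T_2$. In each, choose a trunk or branch that has a slot, and extend its first slot by $g^2$ edges at both ends. This gives a downward bare path of length $t+4g^2$, from $u$ to $u'$ say. On a branch, let the \emph{region} of $u$ consist of its proper descendants. On a trunk, let $u''$ be the vertex of the trunk at distance $k_0$ below $u'$, which exists by Lemma~\ref{decomp}(3) for the last block. In this case the region of $u$ consists of its proper descendants that are not descendants of $u''$.

Let $Q$ be the set of the vertices $u$. As $|O^-|\le z\tau\le ne^{-\ell^3+O(\ell)}$, Lemma~\ref{cover} lets us add a copy $\phi$ of $T_2$, at the image of its root, with $O^-\subseteq\phi(Q)$. Call $u$ \emph{special} if $\phi(u)\in O^-$. Apply Lemma~\ref{benes}, with $k=k_0$, to $O^+$ and the vertices $\phi(u'')$ of the special $u$. Attach a copy of $\mathcal U$ to each vertex it adds and to each vertex of $O^+$. Let $C$ be the set of vertices added in these last two steps.

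\phase{Phase 3. Prepare $T_3$.} Let $R$ be the union of $Y_z$, $O^+$, $C$, the sets $B_i$, and the images of the regions of the special vertices. Then $|R|\le ne^{-\ell^3/3}\le n/(h\log n)^{60}$. Apply Lemma~\ref{finalabs} to $T_3$ with
\[
r=r_z+|O^+|+|C|+\sum_{i<z}|B_i|,
\]
obtaining a set $Z$.

We check \eqref{size}. For $i<z$ the set $Y_i$ has $M_i+r_i$ vertices, and the following application of Lemma~\ref{trackabs} adds $(t+1)N_{i+1}-r_i$. By \eqref{M}, and as $O^-$ is covered by $T_2$, before Phase~3 we had $|S|=|T_1\cup T_2|-(t-1)N_1+r$. Phase~3 adds $|T_3|-1-r$ vertices, so \eqref{size} holds. At no earlier time did $|S|$ exceed this value, because each $r_i$ is much smaller than $|T_3|$.

\phase{Phase 4. Complete the embedding.} Start with the tracks given by \ref{A}. Given tracks from $E_i$ to $F_i$, embed the loose vertices of $\cP_i$ by Lemma~\ref{host}. If $x\le\tau$ tracks are untouched, then exactly $r_i-x(t+4g^2-1)$ vertices of $Y_i$ lie neither in the embedding nor on a spare path. If $i<z$, add $x(t+4g^2-1)$ vertices of $B_i$ to them. Lemma~\ref{trackabs} absorbs these $r_i$ vertices into a system of tracks from $E_{i+1}$ to $F_{i+1}$, and we continue. In this way all of $T_1$ is embedded.

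Each spare path runs from $\phi(u)$, for some special $u$, to some $y\in O^+$. We re-embed the region of $u$, mapping the path from $u$ to $u'$ onto the spare path. On a branch, the descendants of $u'$ go into the copy of $\mathcal U$ at $y$. On a trunk, the path from $u'$ to $u''$ goes onto a path from $y$ to $\phi(u'')$ given by Lemma~\ref{benes}, and the trees hanging from it go into the copies of $\mathcal U$. This can be done for all spare paths at once.

Now $T_1\cup T_2$ is embedded, avoiding $Z$ and covering every vertex outside $Z\cup R$. As $|T|=n$, exactly $r$ vertices of $R$ are uncovered. Lemma~\ref{finalabs} absorbs them into a copy of $T_3$, and the proof is complete.\qed

\section{Sparse networks and absorbers}\label{sec:net}
In this section $1\le q\le n/h^{50}$, and $k$ is an integer with
\[
2\log_2(n/q)+3\le k\le\max\{g,\,2\log_2(n/q)+5\}.
\]
In particular we may take $k=g$ whenever $q\ge\rho$. We regard a family of internally disjoint paths between two sets as the edge set of a bipartite graph, and write $N(X)$ for neighbourhoods in that graph.

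\subsection{Links and layers}
\begin{lemma}\label{link}
Let $I,O\subseteq V(S)$ be disjoint sets of size at most $q$.
\begin{enumerate}
\item If $|I|=|O|=q$, we can add an $I$--$O$ path of length $k$.
\item We can add at most $20h^2q$ internally disjoint $I$--$O$ paths of length $k$, at most $50h^3$ at each vertex, such that any $X\subseteq I$ and $Y\subseteq O$ with $|X|,|Y|\ge q/h$ are joined by one of them.
\end{enumerate}
\end{lemma}
We call the graph in (2) a \emph{$q$-link}.
\begin{proof}
Let $j\ge0$ be minimal with $q2^j\ge2hm$, so that $j\le\log_2(n/q)$. To each vertex of $I\cup O$ attach a temporary tree, consisting of a path followed by a binary tree with $2^j$ leaves. Give these trees depth $\lfloor(k-1)/2\rfloor$ on $I$ and $\lceil(k-1)/2\rceil$ on $O$. They have $o(n)$ vertices in total. An edge of $G$ between leaves on opposite sides gives an $I$--$O$ path of length $k$. We may add this edge and then delete the other temporary vertices leaf by leaf. Since $G$ is $m$-joined, (1) follows.

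For (2) we repeat this operation with fresh trees each time. Call a vertex \emph{full} if it already lies on $50h^3$ of the paths. During the first $20h^2q$ rounds, fewer than $q/2h$ vertices on each side are full. So for any pair $(X,Y)$ not yet joined, the non-full vertices of $X$ and of $Y$ carry at least $q2^j/2h\ge m$ leaves each. By \eqref{mix}, the edges between these leaves form at least a $1/12h^2$ fraction of all edges between leaves on opposite sides. By averaging, one path between non-full vertices joins at least a $1/12h^2$ fraction of the pairs not yet joined. There are at most $4^q$ pairs, so none is left after $20h^2q$ rounds.
\end{proof}

\begin{lemma}\label{layer}
Let $q\ge h$ and let $I\subseteq V(S)$ with $|I|\le q$. We can add a set $O$ with $|O|\le q/2$ and at most $21h^2q$ internally disjoint $I$--$O$ paths of length $k$, at most $51h^3$ at each vertex, such that $|N(X)|\ge10|X|$ for all $X\subseteq I$ with $|X|\le q/100$.
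\end{lemma}
We call this graph a \emph{$q$-layer}.
\begin{proof}
Add $\lceil q/4\rceil$ vertices and a $q$-link from $I$ to them. Let $B\subseteq I$ be a largest set with $|B|<q/h$ and $|N(B)|\le10|B|$. Suppose that $X\subseteq I\setminus B$ has $|X|\le q/100$ and $|N(X)|<10|X|$. Then $|N(B\cup X)|\le10|B\cup X|<q/4-q/h$. The link property gives $|B\cup X|<q/h$, contradicting the choice of $B$. It remains to give each vertex of $B$ ten paths to new vertices of its own.
\end{proof}

For $q\ge\rho$ and $k=g$, a link or a layer has at most $qh^7$ vertices. By Hall's theorem, a $q$-layer matches any set of at most $q/100$ vertices of $I$ into $O$.

\begin{corollary}\label{conc}
Let $I\subseteq V(S)$, and suppose that the numbers of vertices added below are at most $n/h^{50}$.
\begin{enumerate}
\item \emph{(Concentrator.)} For $q_0\ge\rho$, we can add at most $(|I|+q_0)h^{11}$ vertices, including a set $O$ with $|O|\le q_0$, such that any set of at most $q_0/100$ vertices of $I$ can be joined to $O$ by disjoint paths of length $g^2$.
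\item \emph{(Distributor.)} If $|I|=N_1+\dots+N_b$, we can add at most $(|I|+b\rho)h^{12}$ vertices, including disjoint sets $O_i$ with $|O_i|\le100N_i+\rho$, such that the following holds. For any partition of $I$ into sets $I_i$ of sizes $N_i$, there are disjoint paths of length $g^2$ joining each vertex of each $I_i$ to $O_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
All layers have path length $g$. For (1), use $g$ successive layers with parameters $\max\{2^{-i}|I|,q_0\}$, $0\le i<g$.

For (2), let $q=2^j\rho$ be minimal with $q\ge100|I|+b\rho$. Build a binary tree of sets of depth $j<g$ with root $I$. In it, each set at depth $i<j$ has size at most $2^{-i}q$ and sends a separate $2^{-i}q$-layer to each of its two children. Extend the vertices of the $2^j$ bottom sets by disjoint paths to total length $g^2$. Let $O_i$ consist of the new ends belonging to $\lceil100N_i/\rho\rceil$ bottom sets, and assign at most $\rho/100$ vertices of $I_i$ to each of these bottom sets. At most $2^{-i}q/100$ paths have to pass through a set at depth $i$, so they can be routed one layer at a time.
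\end{proof}

\subsection{Flexible matchings}
The recursion in the next proof is that of Pippenger's superconcentrators~\cite{Pip}.

\begin{lemma}\label{flex}
Let $R\subseteq V(S)$ with $|R|\le q$, and let $0\le r\le|R|$. We can add a bipartite graph with classes $A$ and $B\cup R$, maximum degree at most $h^4$, and $|A|+|B|\le qh^3\log_2(2n/q)$, in which $A$ has a perfect matching to $B\cup R'$ for every $r$-subset $R'\subseteq R$.
\end{lemma}
\begin{proof}
Given disjoint sets $I,O$ of size at most $q$, we build a bipartite graph with $I$ and $O$ in opposite classes and the following property. For any $I'\subseteq I$ and $O'\subseteq O$ of equal size, some matching covers exactly $I'\cup O'$ and the new vertices. The lemma follows by taking $I=R$ and letting $O$ consist of $r$ new vertices.

A path of odd length acts as an edge here, since its inner vertices can be matched either among themselves or together with both ends. We therefore use links and layers of the least admissible odd length.

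Add a $q$-link between $I$ and $O$. If $q\le h$, it is complete and we are done. Otherwise add $q$-layers from $I$ to a set $Z_1$ and from $O$ to a set $Z_2$. Attach a new leaf to each vertex of $Z_1\cup Z_2$, and apply the construction with $q/2$ to the two sets of leaves.

Given $I'$ and $O'$, a maximal matching in the link misses the same number $x<q/h$ of vertices in each. Match these into $Z_1$ and $Z_2$, and match the other vertices of $Z_1\cup Z_2$ to their leaves. This leaves $x$ leaves on each side, which are covered by the recursion. The number of new vertices is $O(h^2)\sum_{i\ge0}2^{-i}q\log_2(2^{i+1}n/q)$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{trackabs}}
Let $\sigma=h^{30}$, $w=\lceil|R|/\sigma\rceil$ and $f=\lceil2w/\sigma\rceil$. Partition $R$ into sets $R_1,\dots,R_\sigma$ of size at most $w$, and fix integers $0\le y_i\le|R_i|$ with sum $r$. For each pair $\{i,j\}$ add a set $B_{ij}$ of $2f$ vertices. Put $I_i=R_i\cup\bigcup_jB_{ij}$ and $z_i=y_i+(\sigma-1)f$, so that $|I_i|\le7w$.

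For every $r$-subset $R'\subseteq R$, the set $R'\cup\bigcup B_{ij}$ can be partitioned into sets $I_i'\subseteq I_i$ with $|I_i'|=z_i$. Indeed, let $e_i=|R'\cap R_i|-y_i$. Sending $(e_i-e_j)/\sigma$ from $i$ to $j$ defines a flow with net outflow $e_i$ at $i$ and all values in $[-f,f]$. So there is an integral flow $(\varphi_{ij})$ with the same properties. Give $f-\varphi_{ij}$ vertices of $B_{ij}$ to $I_i'$, and the rest to $I_j'$.

For each $i$, apply Lemma~\ref{flex} twice to $I_i$ and $z_i$, with $q=7w$, obtaining classes $A^-,B^-$ and $A^+,B^+$. Attach a new leaf to each vertex of $B^-\cup B^+$. Let $E_i$ consist of $A^-$ and the leaves at $B^+$, and let $F_i$ consist of $A^+$ and the leaves at $B^-$. For any $z_i$-subset $I_i'\subseteq I_i$, the two matchings give disjoint $E_i$--$F_i$ paths of length two that cover exactly $E_i\cup F_i\cup B^-\cup B^+\cup I_i'$. By adding further paths of length two, we may assume that $|E_i|=|F_i|=14wh^7$ for all $i$.

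By Lemma~\ref{link}(1), join all but fewer than $\rho$ vertices of $F_i$ to distinct vertices of $E_{i+1}$ by disjoint paths of length $g$. Assign position $(i-1)(g+2)+1$ to $E_i$, and a position two greater to $F_i$. All positions are less than $t$. Extend each unjoined vertex of each $E_i$ by a new path back to position $0$, and each unjoined vertex of each $F_i$ by a new path on to position $t$.

For every $R'$ we now obtain a system of tracks, always with the same sets of ends, that covers exactly $R'$ and the new vertices. It has at most $14wh^7+\sigma\rho\le|R|/h^{20}$ tracks. Add further paths of length $t$ until there are $N$.\qed

\subsection{Proof of Lemma~\ref{finalabs}}
Take $A$ and $B$ from Lemma~\ref{flex}, so that $|A|\le n/(h\log n)^{56}$. It suffices to build a copy of $T'$ that avoids $B\cup R$ and lacks one vertex for each $u\in A$, where any neighbour of $u$ in the bipartite graph can serve as that vertex. Apply Lemma~\ref{kri} with $k_1=h^5k_0$.

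Suppose first that $T'$ has at least $n/36k_1$ leaves. Choose at least $n/(40k_1\De)$ of them with distinct parents. By Lemma~\ref{cover}, add $T'$ without these leaves so that $A$ is covered by their parents. Then add the chosen leaves whose parents are not mapped to $A$.

Otherwise $T'$ has $|A|$ disjoint downward bare paths of length $k_1$. We use a gadget from~\cite{Mon14}. Let $j=\lceil\log n\rceil$. Given a vertex $b$, add a cycle $bx_0x_1\dots x_jy_0y_j\dots y_1b$, and for each $1\le i\le j$ add an $x_i$--$y_i$ path $P_i$ of length $j$. The zigzag paths
\[
x_0x_1P_1y_1y_2P_2x_2x_3\dots y_0\qquad\text{and}\qquad x_0by_1P_1x_1x_2P_2y_2y_3\dots y_0
\]
have the same ends. Both cover all new vertices, and only the second contains $b$.

For each $u\in A$, add such a gadget for each of its at most $h^4$ neighbours $b$. Now embed $T'$ from the top down by Lemma~\ref{ext}. In place of the bare path assigned to $u$, use a path of length $k_1-1$ that passes through $u$ and along the first zigzag path of each of these gadgets. Switching one gadget to its second path inserts the desired neighbour and restores the length $k_1$.\qed

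\section{Embedding along tracks}\label{sec:host}
In this section we prove Lemma~\ref{host}. All links and layers have path length $g$.

\subsection{Classes of blocks}
Consider a trunk or branch in $\cP$ that has an open gap. Its \emph{segment} is the subpath from the top of its first open gap to the bottom of its last. The top vertex of the segment is its \emph{start}. Its \emph{generation} is the number of trunks and branches above it in its part. Two segments are in the same \emph{group} if they have the same generation and length, and both lie on trunks or both on branches. There are at most $L^2$ groups. Number the gaps of each segment, open or closed, from the top.

Delete the inner vertices of all open gaps. The \emph{piece} of a slot or knot is the component containing it. The top vertex of the block is its \emph{entry}. The bottom vertex is its \emph{exit}, unless the block is last. The last block of a trunk is fixed, and only its entry will matter. Every other piece is loose, and any open gap leaving it other than at the exit begins a segment of a later generation.

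Two slots or knots are in the same \emph{class} if
\begin{itemize}
\item they belong to the same group, have the same weight, and are adjacent to gaps with the same numbers; and
\item their pieces have an isomorphism that matches entry with entry, exit with exit, and starts with starts of the same group.
\end{itemize}
The last block of a trunk forms a class by itself. The \emph{type} of a zone lists, for each knot in it, the class of that knot and the numbers of the gaps bounding its zone. The weight of a zone is that of its own knot.

A loose piece of weight $w\ge1$ has at most $L$ vertices and at most $w+1$ leaves. Its shape is determined by the depths of its leaves and of the lowest common ancestors of consecutive leaves. So there are $L^{O(w)}$ classes of weight $w$. This bound includes the last blocks of trunks, for which $w\ge k_0$ and hence $n\le L^w$. By Lemma~\ref{decomp}(2),
\begin{equation}\label{types}
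\text{there are at most $e^{\ell^2w}$ classes of weight $w$, and at most $e^{\ell^2w}$ zone types of weight $w$.}
\end{equation}

\subsection{Building the host}
We add the following structures to $S$.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\item One \emph{copy} of the piece of each loose knot. For the last block of a trunk, its existing image serves as its copy.
\item\label{Hdist} Distributors from $E$ and from $F$. They provide sets $E_c$ and $F_c$ of size at most $100N_c+\rho$ for each of the at most $L^3$ slot classes $c$, where $N_c$ is the number of slots in $c$.
\item\label{Hfun} For each group $\gamma$, with $n_\gamma$ segments, put $q=10^6\max\{n_\gamma,\rho\}$. For each gap number $j$ of the group, add a set $H_j$ of $q$ \emph{hubs}.

The \emph{upper tips} of gap $j$ are the exits of the copies of knots just above it, and the vertices of $F_c$ for the slot class $c$ just above it. For $j=1$ they are instead the starts of $\gamma$, whether these lie in copies or are fixed. The \emph{lower tips} are the entries of the copies of knots just below gap $j$, and the vertices of $E_c$ for the slot class $c$ just below it. There are at most $q/1000$ tips of each kind.

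From each of the two sets of tips add a \emph{funnel}. This consists of $g$ successive $q$-layers followed by a $q$-link to $H_j$. A path from an upper tip through a hub to a lower tip thus has length $a$.
\item\label{Hfall} For each group, a concentrator from its starts with $q_0=\rho L^4$, and a copy of $\mathcal U$ at each output. For a group of trunks, add also such a concentrator from the entries of the last blocks. Between the two sets of outputs add the network of Lemma~\ref{benes}, with $k$ equal to the length of the segments minus $2g^2$, and attach a copy of $\mathcal U$ to each of its new vertices. Here $k\ge k_0$ by Lemma~\ref{decomp}(3).
\item\label{Hspare} Concentrators with $q_0=\tau$ from $\bigcup_cE_c$ and from $\bigcup_cF_c$. Their sets of outputs are $O^-$ and $O^+$.
\end{enumerate}
The parts have at most $2N$ gaps and at most $2N$ solid vertices. So we have added $O(Nh^{12})+\rho e^{O(\ell^2)}\le Nh^{13}$ vertices. Let $Y$ consist of those outside $O^-\cup O^+$, padded with further vertices to size $Nh^{14}$.

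Now let a system of tracks be given. Assign $N_c$ tracks to each slot class $c$, and use \ref{Hdist} to extend them to disjoint $E_c$--$F_c$ paths of length $t+2g^2$. These are the copies of the slots of $c$. Every class now has as many copies as members.

We treat the groups in order of generation. A segment of the current group is \emph{pending} if it is not yet embedded. The start of a pending segment is then already embedded at an upper tip of gap $1$ of its group. We shall prove the following.

\begin{claim}\label{claim}
While more than $\rho L^3$ segments of the current group are pending, we can embed one of them. The piece of each of its slots and knots goes to an unused copy in the same class. Each of its open gaps goes through the two corresponding funnels and an unused hub.
\end{claim}

The at most $\rho L^3$ segments that remain are embedded in \ref{Hfall}. For a branch, follow the concentrator for $g^2$ steps and put all further descendants into $\mathcal U$. For a trunk, follow the two concentrators, join their outputs by Lemma~\ref{benes}, and put the trees hanging from the segment into the copies of $\mathcal U$. Any later segments inside these subtrees are embedded with them, and never become pending.

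In total at most $L^2\cdot\rho L^3\cdot L\le\tau/100$ slots are embedded in \ref{Hfall}. The same number of slot copies stay unused, and \ref{Hspare} extends them to the required spare paths. It remains to prove Claim~\ref{claim}.

\subsection{Routing in a funnel}
We use a layered form of the Friedman--Pippenger argument; compare~\cite{FFP}. Let $U_0,\dots,U_g$ be the successive vertex sets of the layers of a funnel, where $U_0$ is the set of tips. Consider forests $\Phi$ in these layers that are rooted at $U_0$ and directed away from it, and in which each vertex $x$ has $c(x)\le2$ children. Put $c(x)=0$ for $x\notin\Phi$. Call $\Phi$ \emph{safe} if, for all $i<g$ and all $X\subseteq U_i$ with $|X|\le q/100$,
\[
\mathrm{sur}(X):=|N(X)\setminus V(\Phi)|-\sum_{x\in X}(2-c(x))\ge0.
\]
The forest with no edges is safe, and deleting a leaf outside $U_0$ preserves safety.

\begin{lemma}\label{safe}
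Let $\Phi$ be safe, with at most $q/25$ vertices in $U_{i+1}$. Any $x\in V(\Phi)\cap U_i$ with $c(x)<2$ can be given a new child so that $\Phi$ stays safe.
\end{lemma}
\begin{proof}
Call $X\subseteq U_i$ \emph{tight} if $|X|\le q/100$ and $\mathrm{sur}(X)=0$. As $\mathrm{sur}(X)\ge8|X|-q/25$, tight sets have size at most $q/200$. Since $\mathrm{sur}$ is submodular, a union of two tight sets is tight. Let $Z$ be the union of all tight sets not containing $x$. From $\mathrm{sur}(Z\cup\{x\})\ge0$ we get a vertex $y\in N(x)$ outside $N(Z)\cup V(\Phi)$. Making $y$ a child of $x$ lowers $\mathrm{sur}(X)$ only if $x\notin X$ and $y\in N(X)$. It then lowers it by one, and such an $X$ is not tight.
\end{proof}

Between applications of Claim~\ref{claim}, the paths used so far in each funnel will form a safe forest. We enlarge these forests in two ways.

\phase{Fans.} Given $\rho$ childless tips, we can grow trees from them that have equally many leaves, all in $U_g$, with between $q/200$ and $q/100$ leaves in total. This is possible because $2^g\rho\ge q$.

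\phase{Escapes.} Given some childless tips and a set $H$ of at least $q/2$ hubs, we can give all but fewer than $\rho$ of these tips an \emph{escape}. This is a path in the forest followed by an edge of the link, and different tips escape to different hubs of $H$. Indeed, while $\rho$ tips remain, grow a temporary fan from them. The link joins one of its leaves to a hub of $H$ not yet chosen. Keep that path and delete the rest of the fan.

A forest will never contain more than two fans and one further path per tip. So the size condition in Lemma~\ref{safe} always holds.

\subsection{Proof of Claim~\ref{claim}}
A \emph{step} is a slot class, or the type of a zone whose knot is not a last block. Suppose that it lies between gaps $i$ and $j$. A \emph{route} for it from $u\in H_i$ to $v\in H_j$ is an embedding of its pieces, of the open gaps between them, and of the adjacent halves of gaps $i$ and $j$, that begins at $u$ and ends at $v$. A route may use only unused copies from the correct classes, unused hubs, edges of the links, and forest paths grown during this proof. Routes for the zones of last blocks are defined in the same way, but have no lower end.

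Different gap numbers have disjoint funnels and hubs, and different blocks of a segment are in different classes. So routes for consecutive steps that agree at their common hub always combine into an embedding.

\phase{Phase 0. Pruning.} Each hub is \emph{live} or \emph{dead}, and initially the dead hubs are the used ones. We shall \emph{activate} steps in turn. When a step $s$ is activated, we record once and for all which pairs of hubs are joined by a route for $s$, and call these pairs \emph{$s$-related}. We also specify a number $0<y_s\le q/h$ with the following property.
\begin{enumerate}[label=(\textbf{B})]
\item\label{B} Any two sets of at least $y_s$ hubs, one at each end of $s$, that are live at the time of activation contain an $s$-related pair.
\end{enumerate}
After each round of activations we \emph{prune}, as follows. Suppose that $s$ is active and that $X$ is a nonempty set of at most $q/h$ live hubs at one end of $s$. If $X$ is $s$-related to fewer than $2|X|$ live hubs at the other end, declare $X$ dead. Repeat for as long as possible.

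As long as each $H_j$ has at least $q/2$ live hubs, fewer than $y_s$ hubs die on account of a given end of $s$. Otherwise, consider the first time their number reaches $y_s$. They then number at most $2q/h$ and are $s$-related to fewer than $4q/h$ live hubs, contradicting \ref{B}.

We shall take $y_s=q/h$ for slot classes, and
\[
y_s=y(w):=\rho e^{-2\ell^2w}
\]
for zone types of weight $w$. In addition, each type of zone of a last block will kill fewer than $y(w)$ hubs. By \eqref{types}, at most $n_\gamma+2q/h+\rho<q/2$ hubs of any $H_j$ ever die. So the bound of the previous paragraph holds throughout.

After pruning, any set $X$ of live hubs at one end of an active step is related to at least $\min\{2|X|,q/h\}$ live hubs at the other end. This has the following consequence.
\begin{enumerate}[label=(\textbf{C})]
\item\label{C} Consider at least $h^5w/20$ consecutive active steps. Any two sets of at least $y(w)/2$ live hubs, one at each end of the sequence, are joined by a route through these steps.
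\end{enumerate}
Indeed, $\log_2(2q/y(w))\le h^4w$. So, expanding from both ends, we reach at least $q/h$ live hubs on each side of a middle step, and \ref{B} applies to that step. This argument, like those below, remains valid when $y(w)<1$.

\phase{Phase 1. Activate the slots.} A slot class is \emph{available} if it has at least $\rho$ unused copies. For each such class choose $\rho$ unused copies, and grow a fan from their entries and a fan from their exits. Any set of at least $q/h$ hubs is joined by the link to all but fewer than $q/h$ leaves of a fan. It therefore misses fewer than $200\rho/h<\rho/2$ of the trees of the fan. So two such sets, one at each end, reach a common copy. This gives \ref{B} with $y_s=q/h$. Activate all available slot classes and prune.

\phase{Phase 2. Activate the zones.} Treat the weights $w=1,2,\dots,2L$ in turn. In each funnel, give escapes to live hubs to the entries or exits of the unused copies of weight $w$. Fewer than $\rho$ tips per funnel fail. Call a copy \emph{ready} if its entry, and its exit if it has one, received escapes. A class of weight $w$ is \emph{available} if it has at least $y(w)$ ready copies.

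Consider a zone type of weight $w$ that occurs in a pending segment and in which all classes are available. By Lemma~\ref{decomp}, each side of its knot consists of at least $h^5w/20$ consecutive steps, namely slots and maximal smaller zones. All of these are already active.

Let $\mathcal C$ be the set of ready copies in the class of the knot, and let $X$ be any set of at least $y(w)$ live hubs at the top of the zone. The entries of $\mathcal C$ escape to distinct live hubs. By \ref{C}, fewer than $y(w)/2\le|\mathcal C|/2$ of these hubs cannot be reached from $X$. So $X$ reaches more than half of $\mathcal C$.

If the knot is not a last block, the same holds for any set of at least $y(w)$ live hubs at the bottom of the zone. Both sets then reach a common copy, so \ref{B} holds with $y_s=y(w)$. If the knot is a last block, we conclude that fewer than $y(w)$ live hubs at the top have no route for the zone.

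Once this has been done for all such types of weight $w$, activate those of the first kind. For those of the second kind, declare the hubs without a route dead. Then prune, and go on to the next weight.

\phase{Phase 3. Embed a segment.} Give escapes to live hubs of $H_1$ to the starts of the pending segments. Fewer than $\rho$ of them fail.

Each class has at least as many unused copies as there are pending segments that need it. So the unavailable slot classes affect at most $\rho L$ pending segments. An unavailable class of weight $w$ has fewer than $y(w)$ ready copies, and these numbers sum to at most $\rho$ by \eqref{types}. There are at most $2L$ funnels and $2L$ weights, so at most $4\rho L^2$ unused copies of knots are not ready. Altogether at most $2\rho+\rho L+4\rho L^2<\rho L^3$ pending segments are affected.

Hence some pending segment has an escape from its start, and all of its classes are available. Its blocks after the first form a sequence of active steps followed by the zone of its last block. Starting from the live hub at the end of its escape, pass through each step to a related live hub. The final live hub has a route for the last zone. This embeds the segment.

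Finally, delete from the forests, leaf by leaf, everything that no embedded segment uses. The forests stay safe. This proves Claim~\ref{claim}, and with it Lemma~\ref{host}.\qed

\appendix
\section{Proof of Lemma~\ref{cover}}\label{app}
We may assume that $X\ne\emptyset$. Put $b=h^{10}$. Let $\alpha\ge0$ be minimal with $|X|b^\alpha\ge m$, and let $\beta\ge\alpha$ be minimal with $b^\beta\ge m$. For $\alpha\le k\le\beta$ put $x_k=|X|b^{\alpha+1-k}$. Then $x_k\ge1$ and $x_k\ge m/b^{k-1}$.

Order $Q$ by increasing depth, and take consecutive intervals $Q_\alpha,\dots,Q_\beta$ with $|Q_k|=\lfloor|Q|/2^{k+1}\rfloor$. For $k=\beta,\beta-1,\dots,\alpha$, greedily choose $\lfloor2x_k\rfloor$ vertices of $Q_k$. Each must have depth more than $2k+1$, and distance more than $4j+2$ from every vertex chosen earlier in any $Q_j$. These conditions exclude at most
\[
\De^{2k+2}+\sum_{j\ge k}2x_j\De^{4j+3}\le5x_k\De^{4k+3}
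\]
vertices. This is less than $|Q_k|$, because $b\ge\De^{10}$ and $|X|b^\alpha\le n$ give
\[
12\cdot2^kx_k\De^{4k+3}\le12\De^3b\,|X|b^{\alpha/2}\le h^{20}\sqrt{n|X|}\le|Q|.
\]

We process chosen vertices in the order fixed above, in rounds $k=\alpha,\dots,\beta$. At each moment we have embedded the smallest subtree containing the root and the processed vertices. At the beginning of round $k$ at most $x_k$ vertices of $X$ will be uncovered. Attach to each of them a temporary $b$-ary tree of height $k$.

Let $u$ be the next chosen vertex of $Q_k$, and let $u'$ be its ancestor at distance $2k+1$. No vertex strictly below $u'$ on the path to $u$ has been embedded. Otherwise some processed vertex, being no deeper than $u$, would lie within distance $4k$ of $u$. Extend the embedding to $u'$, and attach a temporary $b$-ary tree of height $k$ to its image.

Suppose that a leaf of this tree is adjacent to a leaf of the tree of an uncovered $x\in X$. Add that edge, embed the path from $u'$ to $u$ along the resulting path to $x$, and delete the rest of both trees. If there is no such edge, we record a \emph{failure}. We then keep the temporary tree, and embed the path to $u$ on new vertices.

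The round ends when $X$ is covered or $\lceil m/b^k\rceil\le x_k$ failures have occurred, so we have chosen enough vertices. In the second case the failed trees have at least $m$ distinct leaves, none of them adjacent to a leaf belonging to an uncovered vertex. As $G$ is $m$-joined, fewer than $m/b^k$ vertices of $X$ remain uncovered. This is at most $x_{k+1}$ if $k<\beta$, and means that none remain if $k=\beta$. Delete all temporary trees at the end of each round. They never have more than $O(bm)$ vertices in total.

After the last round, add the rest of $T'$ by Lemma~\ref{ext}.\qed
\end{document}
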